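\documentclass[12pt]{amsart}
\usepackage[top=1.6cm,bottom=2cm,left=1.1in,right=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}

\title[Numerical criteria for complex Hessian operators]{Numerical Criteria for Complex Hessian Operators with Non-K\"ahler and Mixed Coefficients}
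\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Nakai--Moishezon-type criterion for the operator $(\chi+\ddb u)^2\wedge\Omega$ on a compact complex manifold of any dimension. Here $\Omega$ is any pointwise Hodge--Riemann form, and the only closedness assumption is that the total mass does not depend on $u$. This characterizes the solvability of the $2$-Hessian equation for astheno-K\"ahler metrics, in particular on pluriclosed threefolds. For every $k$, we also extend Murakami's criterion for $k$-positivity, proved by Fu--Li--Zhang--Zhang, from a power of one K\"ahler form to a product of different forms, which need not all be positive.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected Hermitian manifold of dimension $n\geq2$. Fix $1\leq k\leq n$, put $m=n-k$, and let $\Omega$ be a smooth real $(m,m)$-form. At each point, $\Gamma_\Omega$ denotes the connected component of
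\[
\{A\in\Lambda^{1,1}_{\R}:A^k\wedge\Omega>0\}
\]
that contains the positive forms. A smooth real $(1,1)$-form is \emph{admissible} if it lies in $\Gamma_\Omega$ everywhere. The \emph{representatives} of a smooth real $(1,1)$-form $\chi$ are the forms $\chi_u=\chi+\ddb u$ with $u$ smooth. We consider two kinds of coefficients.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item $\Omega$ is a \emph{Hodge--Riemann form} if $k=2$ and, at every point, the quadratic form $A\mapsto A^2\wedge\Omega$ has signature $(1,n^2-1)$ and is positive on positive forms.
\item $\Omega=\omega_1\wedge\dots\wedge\omega_m$ is a \emph{G\aa rding product} if $\omega_1>0$ and $\omega_{j+1}\in\Gamma_{\omega_1\wedge\dots\wedge\omega_j}$ for $1\leq j<m$. Every product of Hermitian forms is of this kind.
\end{enumerate}

When $\Omega=\omega^{n-k}$, the cone $\Gamma_\Omega$ is the usual cone $\Gamma^k_\omega$ of the complex $k$-Hessian equation
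\begin{equation}\label{eq:hessian}
\chi_u^k\wedge\omega^{n-k}=f\omega^n,\qquad \chi_u\in\Gamma^k_\omega.
\end{equation}
For $\chi=\omega$ K\"ahler, this equation was solved through the work of Hou--Ma--Wu~\cite{HMW} and Dinew--Ko\l odziej~\cite{DK}. Sz\'ekelyhidi~\cite{Sz} showed that if $\omega$ is Hermitian and $\chi$ is admissible, then~\eqref{eq:hessian} has a smooth solution for every smooth $f>0$, after $f$ is multiplied by a suitable positive constant; see also Zhang~\cite{Zhang}. Solvability is therefore a question about the existence of an admissible representative.

Murakami~\cite{Mu} conjectured a numerical answer on K\"ahler manifolds, modelled on the theorem of Demailly--P\u{a}un~\cite{DP}. Fu--Zhang--Zhang~\cite{FZZ} proved it for $n=3$ and $k=2$, and Chen--Nie--Xu~\cite{CNX} proved a uniform version on projective manifolds. The conjecture is now a theorem, and its boundary case is studied in~\cite{FLZZ2}.

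\begin{theorem}[Fu--Li--Zhang--Zhang~\cite{FLZZ}]\label{thm:FLZZ}
Let $\omega$ be K\"ahler and let $\chi$ be closed. Then $\chi$ has a representative in $\Gamma^k_\omega$ if and only if $\int_V(\chi+t\omega)^{p-m}\wedge\omega^m>0$ for all $t\geq0$ and all irreducible analytic subvarieties $V\subset M$ of dimension $p>m$.
\end{theorem}

In these results the coefficient is a power of one K\"ahler form. Our first main result removes the K\"ahler condition for $k=2$. The mass $\int_M\chi_u^2\wedge\Omega$ is independent of $u$ exactly when
\begin{equation}\label{eq:closed}
\partial\bar\partial\Omega=0,\qquad \partial\bar\partial(\chi\wedge\Omega)=0,
\end{equation}
and we assume no further closedness. By Gauduchon's theorem~\cite{Gau}, every Hermitian form has a conformal multiple $\gamma$ with $\partial\bar\partial(\gamma\wedge\Omega)=0$.

\begin{theorem}\label{thm:two}
Let $M$ be a compact connected complex manifold of dimension $n\geq2$. Let $\Omega$ be a Hodge--Riemann form and $\chi$ a real $(1,1)$-form satisfying~\eqref{eq:closed} and $\int_M\chi^2\wedge\Omega>0$. Let $\gamma$ be a Hermitian form with $\partial\bar\partial(\gamma\wedge\Omega)=0$. The following are equivalent.
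\begin{enumerate}[label=(\arabic*),leftmargin=2.4em]
\item $\int_M\chi\wedge\gamma\wedge\Omega>0$, and $\int_D\chi\wedge\Omega>0$ for every prime divisor $D$.
\item $\chi$ has an admissible representative.
\end{enumerate}
If $\Omega=\omega^{n-2}$ for a Hermitian form $\omega$, they are also equivalent to the following.
\begin{enumerate}[label=(\arabic*),leftmargin=2.4em,start=3]
\item For every smooth $f>0$ with $\int_Mf\omega^n=\int_M\chi^2\wedge\omega^{n-2}$, equation~\eqref{eq:hessian} with $k=2$ has a smooth solution.
\end{enumerate}
\end{theorem}

For $n=2$ this is the criterion of Buchdahl~\cite{Bu} and Lamari~\cite{La} on compact complex surfaces. For $n=3$ it extends the solvability criterion of~\cite{FZZ} from K\"ahler metrics to pluriclosed metrics. In higher dimensions, statement~(3) covers every astheno-K\"ahler metric, that is, every $\omega$ with $\partial\bar\partial\omega^{n-2}=0$.

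Our second main result treats all $k$. Positivity with respect to a product of different K\"ahler forms was proposed by Xiao~\cite{Xiao}, and Li~\cite[Conjecture~8.1]{Li} recently conjectured a numerical characterization for sequential positivity.

\begin{theorem}\label{thm:mixed}
Let $\Omega=\omega_1\wedge\dots\wedge\omega_m$ be a G\aa rding product on $(M,\omega)$, and let $\chi$ be a real $(1,1)$-form. Assume that $\chi,\omega,\omega_1,\dots,\omega_m$ are closed or, more generally, that all wedge products of these forms, with repetitions allowed, are $\partial\bar\partial$-closed. The following are equivalent.
\begin{enumerate}[label=(\arabic*),leftmargin=2.4em]
\item For all $t\geq0$ and all irreducible analytic subvarieties $V\subset M$ of dimension $p>m$,
\[
\int_V(\chi+t\omega)^{p-m}\wedge\omega_1\wedge\dots\wedge\omega_m>0.
\]
\item $\chi$ has an admissible representative.
\end{enumerate}
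\end{theorem}

Here $V=M$ is allowed. Theorem~\ref{thm:FLZZ} is the closed case with $\omega_1=\dots=\omega_m=\omega$, and it is not used in the proof. As a consequence we obtain a description of the admissible cone.

\begin{corollary}\label{cor:cone}
Let $M$ be K\"ahler and let $\Omega$ be a G\aa rding product of closed forms. Let $\mathcal P$ be the set of $\alpha\in H^{1,1}(M,\R)$ such that $\int_V\alpha^{p-m}\wedge\Omega>0$ for all irreducible $V$ of dimension $p>m$. The cone $\mathcal K$ of classes containing an admissible form is the connected component of $\mathcal P$ that contains the K\"ahler classes. In particular, $\mathcal K$ depends only on the class of $\Omega$. If $M$ is projective, then $\mathcal K=\mathcal P$.
\end{corollary}

Theorem~\ref{thm:two} also gives the following extension of the bigness result in~\cite{FZZ}. It needs no condition on divisors.

\begin{corollary}\label{cor:big}
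In the setting of Theorem~\ref{thm:two}, suppose that $\int_M\chi\wedge\gamma\wedge\Omega>0$. Then there are an effective $\R$-divisor $N$, a smooth admissible form $A$ and a quasi-psh function $\varphi$ such that $\chi+\ddb\varphi=A+[N]$.
\end{corollary}

Both main theorems are proved by duality. If $\chi$ has no admissible representative, there is an obstructing $\partial\bar\partial$-closed current, and we show that it must charge a subvariety on which the numerical condition fails. The analytic input is an iteration of a Hessian equation with a large zeroth-order term. For Theorem~\ref{thm:two}, the gradients of the iterates concentrate on a closed positive current, to which Siu's theorem applies. For Theorem~\ref{thm:mixed}, we run the iteration on a product with a torus, which forces the iterates to be uniformly quasi-psh.

Two questions are not settled here. We do not prove smooth solvability of $\chi_u^k\wedge\Omega=f\omega^n$ when $\Omega$ is not a power of one form. For $k\geq3$, we do not know whether the closedness assumption on the factors $\omega_j$ can be replaced by one involving only their product.

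Section~2 contains the linear algebra and the duality argument, and Section~3 sets up the iteration. Sections~4 and~5 prove Theorems~\ref{thm:two} and~\ref{thm:mixed}. Section~6 proves the corollaries.

\section{Preliminaries}

Throughout, $\Omega$ is of kind (i) or (ii), $\Gamma=\Gamma_\Omega$, and
\[
P(A)=\frac{A^k\wedge\Omega}{\omega^k\wedge\Omega}.
\]
We write $D_B$ for differentiation in the direction $B$, and $e_\xi=\ii\,\xi\wedge\bar\xi$ for a $(1,0)$-form $\xi$. Positive constants $c,C$ may change from line to line. In the first two subsections we work on one tangent space $E$; the constants are uniform over $M$.

\subsection{G\aa rding cones}

We use the following facts from~\cite{Ga,HL2}. Let $p$ be a homogeneous polynomial of degree $d$ with $p(\omega)>0$. Suppose that $p$ is hyperbolic, that is, $t\mapsto p(A-t\omega)$ has only real roots $x_1(A)\leq\dots\leq x_d(A)$ for every real $A$. Then $\{x_1>0\}$ is an open convex cone and a component of $\{p>0\}$. On this cone $p^{1/d}$ is concave and the polarization of $p$ is positive. If $B$ lies in the cone, then $x_l(A+B)\geq x_l(A)$ and $p(A+\ii B)\neq0$ for all real $A$, and $D_Bp$ is hyperbolic with a cone containing that of $p$.

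A quadratic form of kind (i) is hyperbolic. In case (ii), the polynomials $p_j(A)=A^{n-j}\wedge\omega_1\wedge\dots\wedge\omega_j/\omega^n$ are positive multiples of successive derivatives of the determinant, so they are hyperbolic. Thus $P$ is hyperbolic with cone $\Gamma$. In case (ii), replacing $\omega_m,\dots,\omega_1$ in turn by small multiples of $\omega$ gives
\begin{equation}\label{eq:compare}
A_1\wedge\dots\wedge A_k\wedge\Omega\geq c\,A_1\wedge\dots\wedge A_k\wedge\omega^m\qquad\text{for }A_1,\dots,A_k\geq0.
\end{equation}

\begin{lemma}\label{lem:cones}
Let $\Omega$ be a G\aa rding product on $E$, and let $W\subset E$ be a subspace.
\begin{enumerate}[label=(\arabic*),leftmargin=2.4em]
\item If $\dim W>m$, then $\Omega|_W$ is a G\aa rding product, and $\Gamma$ restricts into its cone $\Gamma(W)$. If $\dim W\leq m$, we let $\Gamma(W)$ consist of all real $(1,1)$-forms on $W$.
\item If $A|_W\in\Gamma(W)$ and $B\geq0$ has kernel $W$, then $A+RB\in\Gamma$ for large $R$.
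\item Let $\eta$ be a positive form on another space $E'$. There are $R_1,\dots,R_m>0$ such that $\bigwedge_j(\omega_j+R_j\eta)$ is a G\aa rding product on $E\oplus E'$. If $A\in\Gamma$, its cone contains $A+R\eta$ for $R\geq R_0$. The constants do not depend on $\eta$ and can be chosen uniformly on compact families of data.
\item Suppose that G\aa rding products $\Omega_i$ converge factorwise to $\Omega$, and that $A_i\in\Gamma_{\Omega_i}$ satisfy $A_i\geq-C\omega$. For every $\delta>0$, we have $A_i+\delta\omega\in\Gamma$ for large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $W=\ker\xi$. If $A\in\Gamma$, then $A-c\omega\in\Gamma$ for some $c>0$, so~\eqref{eq:compare} gives $(A+t\omega)^{k-1}\wedge e_\xi\wedge\Omega>0$ for $t\geq0$. Once $\Omega|_W$ is known to be a G\aa rding product, this says that $A|_W\in\Gamma(W)$. Both assertions follow by induction on $m$.

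For (2), first let $W=\ker\xi$. The quantity $P(A+t\omega+Re_\xi)$ is affine in $R$, with positive slope for all $t\geq0$. It is positive at $R=0$ when $t$ is large. Hence $A+Re_\xi\in\Gamma$ for large $R$. In general, repeat this along a flag from $W$ to $E$. The rank-one forms added vanish on $W$, so their sum is at most a multiple of $B$.

Statement (3) follows by applying (2) successively to $\omega_1,\dots,\omega_m,A$ on $E\oplus E'$, with $W=E$. Uniformity follows from the openness of the cones and the fact that all positive forms on $E'$ are equivalent.

For (4), it suffices to treat a subsequence along which the eigenvectors of $A_i$ converge and the eigenvalues converge in $[-C,+\infty]$. Let $W_i\to W$ be the span of the eigenvectors whose eigenvalues stay bounded. By (1), $A_i|_{W_i}$ converges to an element of $\overline{\Gamma(W)}$. Let $A_i'$ equal $A_i+\delta\omega$ on $W_i$ and $R\omega$ on $W_i^\perp$. By (2), $\lim A_i'\in\Gamma$ for a fixed large $R$. For large $i$ we then have $A_i'\in\Gamma$ and $A_i+\delta\omega\geq A_i'$.
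\end{proof}

Statement (4) is a version of the truncation lemma in~\cite[Section~2]{FLZZ2}.

\subsection{An ellipticity estimate}

For $A\in\Gamma$, choose a unitary coframe $dz^1,\dots,dz^n$ in which $A$ is diagonal, with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$. Set
\[
F=\lambda_1\cdots\lambda_{k-1},\qquad \varepsilon_i=\frac{\lambda_k}{\max(\lambda_i,\lambda_k)}.
\]

\begin{lemma}\label{lem:elliptic}
We have $\lambda_k>0$ and $\lambda_n\geq-C\lambda_k$. Moreover,
\begin{equation}\label{eq:lower}
D_{e_\xi}P(A)\geq cF\sum_i\varepsilon_i^2|\xi_i|^2,
\end{equation}
and, for $0\leq s\leq k$,
\begin{equation}\label{eq:upper}
|A^s|\leq CF\lambda_k^{s-k+1},\qquad |dz^i\wedge A^s|\leq C\varepsilon_iF\lambda_k^{s-k+1}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion gives $|\lambda_i|\leq C\lambda_k/\varepsilon_i$. Since $\prod_i\varepsilon_i^{-1}=F\lambda_k^{1-k}$, this implies~\eqref{eq:upper}. For the rest, assume $|\xi|=1$ and write $e=e_\xi$.

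\emph{Hodge--Riemann forms.} Let $Q$ be the polarization of $P$. The forms $e_\xi$ are null vectors on the boundary of the Lorentz cone $\Gamma$, so any two non-proportional ones have positive product. Expanding $Q(A,e_{dz^1})>0$ therefore gives $\lambda_2>0$ and $\lambda_n\geq-C\lambda_2$. In Lorentz coordinates with time direction $\omega$, write $A=(A_0,A')$ and $e=e_0(1,\theta)$, where $|A'|<A_0$ and $|\theta|=1$. Then $|A'-A_0\theta|^2\leq2A_0(A_0-A'\cdot\theta)$, so $\operatorname{dist}(A,\R e)^2\leq C\lambda_1Q(A,e)$. On the other hand,
\[
\operatorname{dist}(A,\R e)^2=\sum\lambda_i^2-\Big(\sum\lambda_i|\xi_i|^2\Big)^2\geq\sum\lambda_i^2(1-|\xi_i|^2)\geq\lambda_1^2\sum\varepsilon_i^2|\xi_i|^2.
\]
This proves~\eqref{eq:lower}.

\emph{G\aa rding products.} Let $B,B'$ lie in the cone of $p_j$, let $A'$ be real, and let $s>0$. The zeros of $z\mapsto p_j(A'+\ii sB'+zB)$ lie in the lower half-plane. Hence $D_Bp_j/p_j$ has negative imaginary part at $A'+\ii sB'$. Letting $s\to0$ gives the Rayleigh inequality
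\begin{equation}\label{eq:rayleigh}
D_BD_{B'}\log|p_j|\leq0\quad\text{on }\{p_j\neq0\},
\end{equation}
which extends to $B,B'$ in the closed cone.

By density, we may assume that the $\lambda_i$ are distinct. Let $x_{j,1}\leq\dots\leq x_{j,n-j}$ be the roots of $p_j(A-t\omega)$, so that $x_{0,l}=\lambda_{n+1-l}$. Suppose inductively that they are simple. Since $\omega_{j+1}-c\omega$ and $C\omega-\omega_{j+1}$ lie in the cone of $p_j$, the numbers $c_i=D_{\omega_{j+1}}x_{j,i}$ lie in $[c,C]$. The roots for $p_{j+1}$ are the zeros of
\[
\Phi(A,t)=D_{\omega_{j+1}}\log|p_j|(A-t\omega)=\sum_i\frac{c_i}{x_{j,i}-t}.
\]
There is one zero $y=x_{j+1,l}$ in each interval $(x_{j,l},x_{j,l+1})$, and its distances to the two endpoints are comparable. By induction, $x_{m,1}$ is a convex combination of $\lambda_n,\dots,\lambda_k$ with all weights at least $c$. Since $x_{m,1}>0$, the first assertion follows.

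Each gap at level $j+1$ is at least $c$ times the sum of the two gaps at level $j$ that it meets. Thus $x_{m,l}-x_{m,1}\geq c(x_{0,l+m}-x_{0,1})$ for $l\geq2$. As $x_{m,1}\geq\max(0,x_{0,1})$, we obtain $x_{m,l}\geq c\lambda_{k+1-l}$. Since $P=\prod_lx_{m,l}$ and $D_ex_{m,l}\geq0$, this gives
\begin{equation}\label{eq:root}
D_eP(A)\geq cF\,D_ex_{m,1}.
\end{equation}

Next, $D_ey=-D_e\Phi/\partial_t\Phi$. Applying~\eqref{eq:rayleigh} to $e$ and $\omega_{j+1}-c\omega$, we find
\begin{equation}\label{eq:recursion}
D_ey\geq c\,(x_{j,l+1}-x_{j,l})^2\sum_i\frac{D_ex_{j,i}}{(x_{j,i}-y)^2}\geq c\,(D_ex_{j,l}+D_ex_{j,l+1}).
\end{equation}
Hence $D_ex_{m,1}\geq cD_ex_{1,l}$ for $1\leq l\leq m$. If $\lambda_n\leq\lambda_k/2$, choose such an $l$ with $x_{0,l+1}-x_{0,l}\geq\lambda_k/(2m)$. Since $|x_{1,l}|\leq C\lambda_k$ and $D_e\lambda_i=|\xi_i|^2$, the first inequality in~\eqref{eq:recursion} gives $D_ex_{1,l}\geq c\sum\varepsilon_i^2|\xi_i|^2$. With~\eqref{eq:root}, this proves~\eqref{eq:lower}. If $\lambda_n>\lambda_k/2$, then $A>0$, and~\eqref{eq:compare} gives the stronger bound $D_eP(A)\geq cF\sum\varepsilon_i|\xi_i|^2$.
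\end{proof}

\subsection{Dual currents}

Let $T$ be a positive current of bidimension $(1,1)$, with trace measure $\mu=\omega\wedge T$. We write $A\wedge T=T_x(A)\,d\mu(x)$, where $T_x$ is a linear functional with $T_x(\omega)=1$. We call $T$ a \emph{dual current} if $\partial\bar\partial T=0$ and $T_x\geq0$ on $\Gamma_x$ for $\mu$-almost every $x$.

The next lemma is a case of known cut-off theorems~\cite{Ba,DS}. We include the proof.

\begin{lemma}\label{lem:cutoff}
Let $Z$ be a proper analytic subset of a compact Hermitian manifold $(Y,\omega)$. Let $T$ be a positive $\partial\bar\partial$-closed current of bidimension $(1,1)$ and finite mass on $Y\setminus Z$. There are $\eta_t\in C_c^\infty(Y\setminus Z)$ with $0\leq\eta_t\leq1$, $\eta_t\to1$ on $Y\setminus Z$, and $\int\ii\partial\eta_t\wedge\bar\partial\eta_t\wedge T\to0$. The extension of $T$ by zero is $\partial\bar\partial$-closed on $Y$.
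\end{lemma}

\begin{proof}
Choose $\psi\leq0$ smooth on $Y\setminus Z$, tending to $-\infty$ along $Z$, with $\ddb\psi\geq-C\omega$; see~\cite[Lemma~2.1]{DP}. Put $\eta_t=g(\psi/t)$, where $g$ is smooth and convex, vanishes on $(-\infty,-1]$, and has $g(0)=1$. The measure $\ddb\eta_t\wedge T$ has integral zero and is at least $-Ct^{-1}\mu$. Its total variation is thus $O(1/t)$. From $\int\ddb(\eta_t^2)\wedge T=0$ we obtain $\int\ii\partial\eta_t\wedge\bar\partial\eta_t\wedge T=O(1/t)$. For smooth $\varphi$ on $Y$, expand $\int\ddb(\eta_t\varphi)\wedge T=0$, apply the Cauchy--Schwarz inequality, and let $t\to\infty$.
\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that $\chi$ has no admissible representative. There are $t_0\geq0$ and a dual current $T$ with $\mu(M)=1$ such that $\alpha=\chi+t_0\omega$ has the following properties.
\begin{enumerate}[label=(\arabic*),leftmargin=2.4em]
\item For all $t>0$, the form $\alpha+t\omega$ has an admissible representative.
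\item For every irreducible analytic $V\subset M$, including $V=M$, the current $\one_VT$ is a dual current and $\int\alpha\wedge\one_VT=0$.
\item For $\mu$-almost every $x\in V_{\reg}$, the number $T_x(A)$ depends only on the restriction of $A$ to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of $t\geq0$ for which $\chi+t\omega$ has an admissible representative is an open half-line $(t_0,\infty)$. As in Harvey--Lawson~\cite{HL1}, use the Hahn--Banach theorem to separate the representatives of $\alpha$ from the open convex cone of continuous sections of $\Gamma$. This gives a dual current $T$ of mass one with $\int\alpha\wedge T\leq0$. By (1), $\alpha$ pairs nonnegatively with every dual current. Both $\one_VT$ and $\one_{M\setminus V}T$ are dual currents by Lemma~\ref{lem:cutoff}, so (2) follows.

Let $g$ be a local holomorphic function vanishing on $V$. Testing $\one_VT$ against $\ddb(\zeta|g|^2)$, with $\zeta$ a cut-off function, gives $T_x(e_{dg})=0$ almost everywhere on $V$. The Cauchy--Schwarz inequality then gives (3).
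\end{proof}

\section{A Morse-type estimate}

Fix a smooth real $(1,1)$-form $\chi$ and $\delta>0$. For a real $(1,1)$-form $A$, define $\rho(A)$ by
\[
A-\rho(A)\omega\in\Gamma,\qquad P(A-\rho(A)\omega)=\delta^k.
\]
The function $\rho$ is smooth and concave in $A$, and it is elliptic by~\eqref{eq:lower}. If $x_1\leq\dots\leq x_k$ are the roots associated with $P$, then
\begin{equation}\label{eq:rho}
x_1-\delta\leq\rho<x_1,\qquad\text{and}\qquad \frac{P}{D_\omega P}=\Big(\sum_l\frac1{x_l}\Big)^{-1}\leq x_1\ \text{ on }\Gamma.
\end{equation}
We first solve an equation with a large zeroth-order term, which plays the role of a large discount factor in Krylov's theory of Bellman equations~\cite{Kr}.

\begin{lemma}\label{lem:resolvent}
There are $\Lambda,C>0$ such that, for every smooth $v$, the equation
\begin{equation}\label{eq:resolvent}
\rho(\chi_w)=\Lambda(w-v)
\end{equation}
has a unique smooth solution $w=Jv$. The map $J$ preserves order and commutes with the addition of constants. Moreover,
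\begin{gather}
\min\rho(\chi_v)\leq\Lambda(Jv-v)\leq\max\rho(\chi_v),\label{eq:C0}\\
\sup|\partial Jv|\leq C\big(1+\sup|\partial v|+\sup|Jv-v|\big).\label{eq:C1}
\end{gather}
\end{lemma}

\begin{proof}
The maximum principle gives uniqueness, \eqref{eq:C0} and the two properties of $J$. For a solution $w$, put $r=\Lambda(w-v)$ and $A=\chi_w-r\omega$, so that $P(A)=\delta^k$. At a given point, choose holomorphic coordinates in which $\omega$ is the identity and $A$ is diagonal, and use the notation of Lemma~\ref{lem:elliptic}. Primes denote derivatives of $P$ in $A$. Set
\[
a^{i\bar j}=\frac1{D_\omega P}\frac{\partial P}{\partial A_{i\bar j}},\qquad L=a^{i\bar j}\partial_i\partial_{\bar j},\qquad |\xi|_a^2=a^{i\bar j}\xi_i\bar\xi_j.
\]
Lemma~\ref{lem:elliptic} shows that $D_\omega P$ is comparable to $F$ and that $|\xi|_a^2\geq c\sum\varepsilon_i^2|\xi_i|^2$. Also $\sum a^{i\bar i}=1$. In the two computations below, $c$ and $C$ do not depend on $v$ or $\Lambda$.

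\emph{Gradient estimate.} Differentiating the equation and using~\eqref{eq:upper} gives
\begin{equation}\label{eq:first}
a^{i\bar j}\partial_pA_{i\bar j}=O(\lambda_k),\qquad Lw_p=r_p+O(\lambda_k+1+|r|).
\end{equation}
At a maximum point of $|\partial w|^2$,
\[
0\geq L|\partial w|^2\geq\tfrac12\sum_p\big(|\partial w_p|_a^2+|\partial w_{\bar p}|_a^2\big)+2\Rea\sum_pw_{\bar p}Lw_p-C|\partial w|^2.
\]
Since $\varepsilon_k=1$, we have $|\partial w_{\bar k}|_a^2\geq c\lambda_k^2-C(1+|r|)^2$. This absorbs the error $C\lambda_k|\partial w|$, and we obtain
\[
2\Lambda|\partial w|\,(|\partial w|-|\partial v|)\leq C|\partial w|^2+C(1+|r|)^2.
\]
For large $\Lambda$ this proves~\eqref{eq:C1}.

\emph{Second-order estimate.} Let $C_v$ and $O_v(1)$ denote quantities bounded in terms of $\Lambda$, $\|v\|_{C^2}$ and the fixed data. We know that $|r|+|\partial r|\leq C_v$. Work at a point $x_0$ where $\lambda_1$ attains its maximum $\lambda$. Put $B=\partial_1A$ and $b=a^{i\bar j}B_{i\bar j}$, so that $|b|\leq C\lambda_k$ by~\eqref{eq:first}. Differentiating twice gives
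\[
P'(\partial_1\partial_{\bar1}A)+P''(B,\bar B)+2\Rea\,(\partial_{\bar1}P)'(B)+\partial_1\partial_{\bar1}P=0,
\]
where derivatives written on $P$ act on its coefficients. Since $P'(B-b\omega)=0$, concavity of $P^{1/k}$ gives $P''(B-b\omega,\overline{B-b\omega})\leq0$. As $P''(\omega,\omega)\geq0$, it follows that $P''(B,\bar B)\leq2|b|\,|P''(B,\omega)|$. By~\eqref{eq:upper},
\[
a^{i\bar j}\partial_1\partial_{\bar1}A_{i\bar j}\geq-C\sum_{i,j}\varepsilon_i|B_{i\bar j}|-C\lambda.
\]
Commuting derivatives, $LA_{1\bar1}=a^{i\bar j}\partial_1\partial_{\bar1}A_{i\bar j}+r_{1\bar1}-Lr+O_v(1)$. Here $r_{1\bar1}=\Lambda\lambda+O_v(1)$. Also $Lr=O_v(1)$, because $0<a^{i\bar j}A_{i\bar j}=kP/D_\omega P\leq k\delta$.

Set $G=\lambda\omega-A\geq0$ and $S=\sum_j|\partial G_{1\bar j}|_a^2$. We have $B_{i\bar j}=-\partial_iG_{1\bar j}+O(\lambda)+O_v(1)$. The preceding estimates therefore give
\begin{equation}\label{eq:Gupper}
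LG_{1\bar1}\leq-\Lambda\lambda+C\lambda+C\sqrt S+C_v.
\end{equation}
In coordinates centered at $x_0$, consider the holomorphic vector field
\[
X=\partial_1-t\sum_{i,j}z^i\,\partial_iG_{1\bar j}(x_0)\,\partial_j.
\]
The function $G(X,\bar X)$ is nonnegative and vanishes at $x_0$. Applying $L$ gives $0\leq LG_{1\bar1}-2tS+Ct^2\lambda S$. With $t=c/\lambda$ we get $LG_{1\bar1}\geq cS/\lambda$. Together with~\eqref{eq:Gupper}, this yields $(\Lambda-C)\lambda\leq C_v$. We now fix $\Lambda$ large.

Thus $\ddb w$ is bounded, and~\eqref{eq:resolvent} is concave and uniformly elliptic. The complex Evans--Krylov estimate~\cite{TWWY} and Schauder theory give all higher estimates. The linearized operator $L-\Lambda$ is invertible, and $w=0$ is a solution for $v_0=-\rho(\chi)/\Lambda$. The continuity method along $(1-s)v_0+sv$ gives existence.
\end{proof}

The next proposition is an approximate form of a Morse inequality; for K\"ahler classes compare Popovici~\cite{Po}. Its proof adapts Ishikawa's argument for averaged nonexpansive maps~\cite{Is}.

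\begin{proposition}\label{prop:morse}
Let $\chi$ be admissible. Suppose that $\tau>0$ and that every admissible representative $A$ of $\chi$ satisfies
\begin{equation}\label{eq:morse}
\int_MA^k\wedge\Omega\geq2\tau k\int_MA^{k-1}\wedge\omega\wedge\Omega.
\end{equation}
Then there are smooth functions $u_N,\varphi_N$ for $N\geq1$, and $C$ independent of $N$, such that
\begin{enumerate}[label=(\arabic*),leftmargin=2.4em]
\item $\chi_{u_N}$ and $\chi_{\varphi_N}$ are admissible;
\item $-CN\leq u_N\leq0$, $\|u_N\|_{L^1}\leq C$ and $|\partial u_N|\leq C^N$;
\item $\chi_{\varphi_N}-(\tau+Cu_N/N)\,\omega$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\delta\leq\tau$ so small that $\rho(\chi)>0$. Define
\[
v_0=0,\qquad v_{j+1}=\tfrac12(v_j+Jv_j),\qquad d_j=Jv_j-v_j,\qquad \ell_j=\max d_j.
\]
Then $v_{j+1}-v_j=d_j/2$ and $d_{j+1}=Jv_{j+1}-Jv_j+d_j/2$. The properties of $J$ give
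\begin{equation}\label{eq:mann}
\tfrac12(d_j+\min d_j)\leq d_{j+1}\leq\tfrac12(d_j+\ell_j).
\end{equation}
By~\eqref{eq:C0} we have $d_0>0$, so $0<d_j\leq\ell_0$ for all $j$. Hence $\chi_{Jv_j}$ is admissible, and so is $\chi_{v_j}$ by convexity. By~\eqref{eq:rho} and~\eqref{eq:morse}, $\max x_1(\chi_{Jv_j})\geq2\tau$, so $\Lambda\ell_j\geq\tau$. Thus $\ell_j$ decreases to a limit $\ell\geq\tau/\Lambda$.

Fix $N$, and let $x$ be a maximum point of $d_{j+N}$. By~\eqref{eq:mann}, $\ell_j-d_{j+i}\leq2(\ell_j-d_{j+i+1})$ for all $i\geq0$. So $\ell_j-d_{j+i}(x)\leq2^N(\ell_j-\ell)$ for $0\leq i<N$. The map $v\mapsto(v+Jv)/2$ preserves order and commutes with constants, and therefore
\[
\max(v_N-v_0)\geq\max(v_{j+N}-v_j)\geq\tfrac12N\big(\ell-2^N(\ell_j-\ell)\big).
\]
Letting $j\to\infty$ gives $\max v_N\geq N\tau/(2\Lambda)$.

Put $u_N=v_N-\max v_N$ and $\varphi_N=N^{-1}\sum_{j<N}Jv_j$. Then (1) holds. Averaging the admissible forms $\chi_{Jv_j}-\Lambda d_j\omega$ shows that $\chi_{\varphi_N}-(2\Lambda v_N/N)\omega$ is admissible, which gives (3). We have $0\leq v_N\leq N\ell_0/2$, and the gradient bound follows from~\eqref{eq:C1} by induction. Finally, $\chi_{u_N}\wedge\omega^{k-1}\wedge\Omega>0$ bounds a fixed Hermitian Laplacian of $u_N$ from below. Since $\max u_N=0$, the standard $L^1$ estimate applies.
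\end{proof}

\section{The 2-Hessian equation on compact complex manifolds}

We use the following special case of a theorem on measures that satisfy a linear PDE. Here $\mathcal H^l$ denotes Hausdorff measure.

\begin{theorem}[Arroyo-Rabasa--De Philippis--Hirsch--Rindler~{\cite[Theorem~1.3]{ADHR}}]\label{thm:ADHR}
Let $\mu$ be a positive Radon measure on an open subset of $\R^d$. Let $(a^{ij})$ be a bounded measurable field of positive semidefinite matrices of rank at least $l$, with $\sum\partial_i\partial_j(a^{ij}\mu)=0$. Then $\mu$ vanishes on $\mathcal H^l$-null sets.
\end{theorem}

Indeed, the symbol $a^{ij}\xi_i\xi_j$ has no nonzero root on some $l$-plane, so $(a^{ij})$ lies outside the $l$-dimensional wave cone of~\cite{ADHR}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $\chi_u$ is admissible, then $\chi_u\wedge\Omega$ is a positive $(n-1,n-1)$-form by~\eqref{eq:lower}. So (2) implies (1) by Stokes' theorem. When $\Omega=\omega^{n-2}$, Sz\'ekelyhidi's theorem~\cite{Sz} shows that (2) implies (3); the constant equals $1$ by~\eqref{eq:closed}. Clearly (3) implies (2).

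Assume that (1) holds and (2) fails. We use $\gamma$ as the reference metric in Sections~2 and~3. Let $\alpha=\chi+t_0\gamma$, $T$ and $\mu$ be given by Lemma~\ref{lem:dual}. Then $\int_M\alpha^2\wedge\Omega>0$, and $\alpha$ satisfies~(1).

\smallskip
\emph{Step 1: the measure $\mu$ is not too concentrated.} If $\xi,\xi'$ are independent, then $e_\xi+e_{\xi'}$ lies in the open cone $\Gamma$, so $T_x(e_\xi+e_{\xi'})>0$. Thus the Hermitian form $\xi\mapsto T_x(e_\xi)$ has complex rank at least $n-1$. By Theorem~\ref{thm:ADHR}, $\mu$ vanishes on $\mathcal H^{2n-2}$-null sets. In a coordinate chart, set
\[
\theta(x)=\limsup_{s\to0}s^{2-2n}\mu(B_s(x)).
\]
The set $\{\theta=\infty\}$ is $\mathcal H^{2n-2}$-null~\cite[Theorem~6.9]{Ma}. Hence $\theta<\infty$ $\mu$-almost everywhere.

\smallskip
\emph{Step 2: potentials that are very negative on $T$.} For small $t>0$, let $\chi'$ be an admissible representative of $\alpha+t\gamma$. The two integrals in~\eqref{eq:morse} do not depend on the representative, and they have positive limits as $t\to0$. We may thus fix $t$ and $\tau\geq2t$ such that Proposition~\ref{prop:morse} applies to $\chi'$. Pairing its conclusion (3) with $T$ gives
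\[
t=\int\chi'\wedge T\geq\tau+\frac CN\int u_N\,d\mu.
\]
Since $-CN\leq u_N\leq0$, there is $b>0$ such that the sets $E_N=\{u_N\leq-3bN\}$ satisfy $\mu(E_N)\geq c$. By the gradient bound, $u_N\leq-2bN$ on the neighborhood of $E_N$ of radius $e^{-CN}$. After passing to a subsequence, $\one_{E_N}$ converges weak-$*$ in $L^\infty(\mu)$ to a function $\vartheta\geq0$ with $\int\vartheta\,d\mu>0$.

\smallskip
\emph{Step 3: a closed positive current.} Write $u=u_N$ and $A=\chi'_u$. The integrals of $A\wedge\gamma\wedge\Omega$ and $A^2\wedge\Omega$ are fixed, so $\int_M|A|\leq C$ by Lemma~\ref{lem:elliptic}. If $\Psi$ is $\gamma\wedge\Omega$ or $A\wedge\Omega$, then $\int_M\ddb(u^2)\wedge\Psi=0$. Hence
\begin{equation}\label{eq:energy}
\int_M\ii\partial u\wedge\bar\partial u\wedge\Psi=\int_M(-u)(A-\chi')\wedge\Psi\leq CN.
\end{equation}
Choose a smooth $g:\R\to[0,1]$ equal to $1$ on $(-\infty,-2b]$ and to $0$ on $[-b,\infty)$. Put
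\[
w_N=Ng(u/N),\qquad \Theta_N=\frac{\ii}N\,\partial w_N\wedge\bar\partial w_N=\frac{g'(u/N)^2}N\,\ii\partial u\wedge\bar\partial u.
\]
These semipositive forms have bounded mass by~\eqref{eq:energy}. Lemma~\ref{lem:elliptic} gives
\[
|\partial u\wedge A|^2\leq C\lambda_1^2\sum\varepsilon_i^2|u_i|^2\leq C|A|\,\frac{\ii\partial u\wedge\bar\partial u\wedge A\wedge\Omega}{\gamma^n}.
\]
By~\eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\int_M|d\Theta_N|\leq\frac CN\int_M\big(|\partial u\wedge A|+|\partial u|\big)\leq CN^{-1/2}.
\]
A subsequence of $\Theta_N$ thus converges to a closed positive $(1,1)$-current $\Theta$. Let $\sigma=\Theta\wedge\gamma^{n-1}$. By the $L^1$ bound for $u_N$, the support of $w_N$ has volume $O(1/N)$. The H\"older and Sobolev inequalities and~\eqref{eq:energy} then give
\begin{equation}\label{eq:L2}
\|w_N\|_{L^2}^2=o(N).
\end{equation}

\smallskip
\emph{Step 4: $\mu$ charges a divisor.} Fix $\epsilon>0$ and a chart in which $\{\vartheta\geq\epsilon\}$ has positive measure. Let $G\subset\{\vartheta\geq\epsilon\}$ be a compact set in this chart such that
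\begin{equation}\label{eq:frostman}
\mu(B_s(x))\leq Ks^{2n-2}\qquad\text{for }x\in G,\ s\leq s_0.
\end{equation}
We claim that, with $C$ independent of $G$, $K$ and $s_0$,
\begin{equation}\label{eq:domination}
\epsilon^2\mu(G)\leq CK\sigma(G).
\end{equation}
Let $\mu_N$ be the mollification of $\mu|_G$ at scale $r=e^{-CN}$, with $C$ large. By~\eqref{eq:frostman}, its Newtonian energy $I_N$ satisfies
\[
I_N\leq C\iint_{G\times G}\max(|x-y|,r)^{2-2n}\,d\mu\,d\mu\leq\mu(G)\big(CKN+O(1)\big).
\]
Let $0\leq\zeta\leq1$ be a cut-off function in the chart, equal to $1$ near $G$. By Step~2, $w_N=N$ within distance $r$ of $E_N$. So, for large $N$,
\[
N\mu(G\cap E_N)\leq\int\zeta w_N\,d\mu_N\leq C\|\nabla(\zeta w_N)\|_{L^2}\,I_N^{1/2}.
\]
Square this, divide by $N^2$, and use~\eqref{eq:L2}. In the limit we obtain $\big(\int_G\vartheta\,d\mu\big)^2\leq CK\mu(G)\int\zeta^2d\sigma$. Letting $\zeta$ decrease to $\one_G$ proves~\eqref{eq:domination}.

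Suppose that $\theta=0$ on a subset of $\{\vartheta\geq\epsilon\}$ of positive measure. Egorov's theorem then gives a set $G$ with $\mu(G)>0$ on which~\eqref{eq:frostman} holds for every $K>0$, with $s_0$ depending on $K$. This contradicts~\eqref{eq:domination}. By Step~1, we can therefore choose $G$ satisfying~\eqref{eq:frostman} with $\mu(G)>0$ and $\theta>0$ on $G$. Applying~\eqref{eq:domination} to its compact subsets gives $\mu|_G\leq C'\sigma$. By the Lebesgue--Besicovitch density theorem, $\sigma$ has positive upper $(2n-2)$-density at $\mu$-almost every point of $G$. That is, $\Theta$ has positive Lelong number there.

By Siu's theorem~\cite{Siu}, the points of positive Lelong number form a countable union of proper analytic subsets. Those of codimension at least two are $\mu$-null by Step~1. Hence $\mu(D_{\reg})>0$ for some prime divisor $D$.

\smallskip
\emph{Step 5: the part of $T$ on $D$.} A Lorentz cone is self-dual, so $T_x=Q(S_x,\cdot)$ with $S_x\in\overline\Gamma_x$, where $Q$ is the polarization of $P$. Let $\xi$ be a conormal to $D_{\reg}$. Lemma~\ref{lem:dual}(3) gives $Q(S_x,e_\xi)=0$, so $S_x$ is a multiple of $e_\xi$. Thus $\one_DT=h\,[D]\wedge\Omega$ for a nonnegative distribution $h$ on $D_{\reg}$ with $\ddb(h\Omega)=0$. The form $\Omega|_D$ is uniformly positive, so this equation is elliptic and $h$ is smooth. It has no zeroth-order term, and therefore
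\[
\ddb(e^{-h}\Omega)=e^{-h}\,\ii\partial h\wedge\bar\partial h\wedge\Omega\quad\text{on }D_{\reg}.
\]
Let $\eta_t$ be given by Lemma~\ref{lem:cutoff} for the current $[D]\wedge\Omega$ and $Z=D_{\mathrm{sing}}$. Multiply by $\eta_t^2$ and integrate by parts once. Since $e^{-h}\leq1$, we get
\[
\int_D\eta_t^2e^{-h}|\partial h|^2\leq C\int_D\big(|\partial\eta_t|^2+|\partial\eta_t|\big)\longrightarrow0,
\]
where the gradients are taken along $D$. As $D_{\reg}$ is connected, $h$ is a positive constant. Then $\int\alpha\wedge\one_DT=h\int_D\alpha\wedge\Omega>0$, contrary to Lemma~\ref{lem:dual}(2).
\end{proof}

\begin{remark}
The condition on divisors is needed on non-K\"ahler manifolds too. Blow up a point of a pluriclosed threefold, such as the Calabi--Eckmann manifold $S^3\times S^3$. The blow-up carries a pluriclosed metric $\Omega=\pi^*\omega_0-\epsilon\theta_E$, where $\theta_E$ represents the exceptional divisor $E$. Since $\int_E\theta_E\wedge\Omega=-\epsilon$, there is $t>0$ such that $\chi=\gamma+t\theta_E$ has $\int_E\chi\wedge\Omega=0$. This form has no admissible representative, although $\int_M\chi^2\wedge\Omega=\int_M\chi\wedge\gamma\wedge\Omega>0$.
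\end{remark}

\section{A numerical criterion for mixed $k$-positivity}

In~\cite{CNX,FLZZ}, quasi-psh potentials are obtained by raising the degree of the polynomial to $n$. The product with a torus in Step~2 below is a geometric version of this idea.

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Statement (2) implies (1) by Lemma~\ref{lem:cones}(1) and Stokes' theorem. Assume that (1) holds and (2) fails. Let $\alpha$, $T$ and $\mu$ be given by Lemma~\ref{lem:dual}.

\smallskip
\emph{Step 1: passing to a subvariety.} Choose an irreducible analytic $V\subset M$ of least dimension $p$ with $\mu(V)>0$, and replace $T$ by $\one_VT$. Then $\int\alpha\wedge T=0$, and $T$ charges no proper analytic subset of $V$. By Lemmas~\ref{lem:dual}(3) and~\ref{lem:cones}(2), $T_x$ is a nonzero functional on forms on the tangent space $W$ of $V$, and it is nonnegative on $\Gamma(W)$. In particular, $l=p-m\geq1$.

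Let $\pi:Y\to V$ be obtained from an embedded resolution by blow-ups with smooth centers. Let $Y_0$ be the complement of the exceptional divisors. There is a Hermitian form $\kappa$ on $Y$ with $\kappa=\pi^*\omega+\ddb\psi$ on $Y_0$, where $\psi$ is smooth on $Y_0$ and tends to $-\infty$ along $Y\setminus Y_0$. If $V$ is smooth, take $Y=V$ and $\psi=0$. Note that $\kappa-\pi^*\omega$ is closed.

View $T$ as a $\partial\bar\partial$-closed current on $Y_0$. Let $g_j$ be a smooth convex regularization of $\max(\cdot,-j)$. Then $\int\ddb g_j(\psi)\wedge T=0$, which gives $\int g_j'(\psi)\,\kappa\wedge T\leq\int\omega\wedge T$. Thus $T$ has finite mass on $Y_0$. By Lemma~\ref{lem:cutoff}, it extends by zero to a $\partial\bar\partial$-closed current on $Y$. The extension charges no proper analytic subset.

By (1), $\int_V\alpha^l\wedge\Omega>0$. We can therefore choose $0<t<\tau$ and an admissible representative $\chi'$ of $\alpha+t\omega$ on $M$ such that
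\begin{equation}\label{eq:ratio}
\int_V(\chi')^l\wedge\Omega>2\tau l\int_V(\chi')^{l-1}\wedge\omega\wedge\Omega.
\end{equation}
Put $\beta=\pi^*(\chi'-\tau\omega)$. Then
\begin{equation}\label{eq:negative}
\int_Y\beta\wedge T=(t-\tau)\mu(V)<0.
\end{equation}

\smallskip
\emph{Step 2: a quasi-psh potential on $Y$.} Let $(\TT,\eta_0)$ be a flat complex torus of dimension $m$. For $0<s\leq1$, put $\eta=s\kappa+\eta_0$ on $Y\times\TT$, and set
\[
\wt\Omega=\bigwedge_{j=1}^m(\pi^*\omega_j+R_j\eta),\qquad \wt\chi=\pi^*\chi'+R\eta,\qquad \wt\omega=\pi^*\omega+\eta.
\]
Apply Lemma~\ref{lem:cones}(3) on $M\times(Y\times\TT)$, and restrict to the graph of $\pi$ by Lemma~\ref{lem:cones}(1). We obtain $R_0,R_1,\dots,R_m$ independent of $s$ such that $\wt\Omega$ is a G\aa rding product and $\wt\chi$ is admissible for $R\geq R_0$. The associated polynomial has degree $p$.

Let $b=\binom pm\int_\TT\eta_0^m$. At $s=0$, as $R\to\infty$,
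\begin{align*}
R^{-m}\int_{Y\times\TT}\wt\chi^p\wedge\wt\Omega&\longrightarrow b\int_V(\chi')^l\wedge\Omega,\\
pR^{-m}\int_{Y\times\TT}\wt\chi^{p-1}\wedge\wt\omega\wedge\wt\Omega&\longrightarrow b\,l\int_V(\chi')^{l-1}\wedge\omega\wedge\Omega.
\end{align*}
By the closedness assumption, the integrals on the left are unchanged when $\wt\chi$ is replaced by another representative, for any $s$. By~\eqref{eq:ratio}, we can fix $R$ so that Proposition~\ref{prop:morse} applies on $Y\times\TT$, with our $\tau$, for all small $s>0$.

For each such $s$, take $N$ large and average $\varphi_N$ and $-Cu_N/N$ over $\TT$. The cones are convex and invariant under translations of $\TT$. We thus obtain smooth functions $\varphi_s$ and $f_s\geq0$ on $Y$ with $\|f_s\|_{L^1}\leq s$ such that
\[
\wt\chi+\ddb\varphi_s\qquad\text{and}\qquad\wt\chi+\ddb\varphi_s-(\tau-f_s)\wt\omega
\]
are admissible. Restrict the first form to the sum of a tangent line of $Y$ and the tangent space of $\TT$. This space has dimension $m+1$, so Lemma~\ref{lem:cones}(1) gives the linear inequality $(\wt\chi+\ddb\varphi_s)\wedge\wt\Omega>0$ on it. Since $\wt\Omega|_\TT=R_1\cdots R_m\eta_0^m$, we conclude that
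\begin{equation}\label{eq:qpsh}
\ddb\varphi_s\geq-C\kappa,
\end{equation}
with $C$ independent of $s$. Restricting the second form to $Y$ gives a form
\[
S_s=\pi^*\chi'+Rs\kappa+\ddb\varphi_s-(\tau-f_s)(\pi^*\omega+s\kappa)\geq-C\kappa
\]
that is admissible for $\bigwedge_j(\pi^*\omega_j+R_js\kappa)$. Normalize $\max\varphi_s=0$. Along a sequence $s\to0$, the functions $\varphi_s$ converge in $L^1$ to a quasi-psh function $\varphi\leq0$, and $S_s\to\beta+\ddb\varphi$ weakly.

Choose finitely many open sets $U_i'\Subset U_i$, with each $U_i$ relatively compact in a chart and the $U_i'$ covering $Y$. Let $\varphi^i_r$ be the mollification of $\varphi$ at scale $r$ in the $i$-th chart. Fix $x\in Y_0\cap U_i$ and $\delta>0$, and let $\Gamma_x$ be the cone of $\pi^*\Omega$ at $x$. Use the chart to identify forms at different points. By Lemma~\ref{lem:cones}(4), $S_s(y)+\delta\kappa_x\in\Gamma_x$ for $y$ near $x$ and $s$ small. Average over $y$, and let $s$, $r$ and $\delta$ tend to zero in this order. We find that
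\begin{equation}\label{eq:pointwise}
\liminf_{r\to0}T_x\big(\beta+\ddb\varphi_r^i\big)\geq0\qquad\text{for $T$-almost every }x\in U_i.
\end{equation}
Here and below we normalize $T_x(\kappa)=1$.

\smallskip
\emph{Step 3: pairing with $T$.} We glue the $\varphi_r^i$ as in B\l ocki--Ko\l odziej~\cite{BK} and Chen~\cite{Chen}. For small $r$,
\begin{equation}\label{eq:overlap}
|\varphi^i_r-\varphi_r^j|\leq C_0\,\frac{1+|\varphi_r^i|}{|\log r|}\quad\text{on }\overline U_i\cap\overline U_j.
\end{equation}
To see this at a point $x$, add $C|z-x|^2$ to make $\varphi$ psh near $x$; this changes the mollifications by $O(r^2)$. Let $h(r)$ be the maximum of $\varphi$ on the closed ball of radius $r$ about $x$ in the $i$-th chart. For a fixed large $K$, apply the mean value inequality to $h(Kr)-\varphi$ at a point where $h(r)$ is attained. It shows that both mollifications lie within $C(h(Kr)-h(r))$ of $h(Kr)$. The function $h$ is convex in $\log r$ and bounded above at a fixed radius, and $h(r)\geq\varphi_r^i(x)$. This gives~\eqref{eq:overlap}.

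Choose smooth functions $-1\leq\zeta_i\leq0$, equal to $0$ on $U_i'$ and to $-1$ near $\partial U_i$. For $0<\epsilon<1$, let $v_r(x)$ be the regularized maximum~\cite[Chapter~I, Lemma~5.18]{De}, with parameter $\epsilon$, of the numbers
\[
\frac{\epsilon}{2C_0}\log r\qquad\text{and}\qquad\varphi_r^i(x)+4\epsilon\zeta_i(x)\quad(x\in U_i).
\]
Consider a point of $U_j'$ near $\partial U_i$. Either $\varphi_r^i$ is at most the constant entry, or $|\varphi_r^i-\varphi_r^j|\leq\epsilon$ by~\eqref{eq:overlap}, provided $r$ is small. In both cases the $i$-th entry does not contribute. Thus $v_r$ is smooth on $Y$. Its complex Hessian dominates a convex combination of those of the contributing entries. In particular, $\ddb v_r\geq-C\kappa$ uniformly in $r$.

By Siu's theorem and Step~1, $\varphi$ has Lelong number zero at $T$-almost every $x$. At such a point $\varphi_r^i(x)=o(|\log r|)$, so the constant entry does not contribute for small $r$. By~\eqref{eq:pointwise}, $\liminf_{r\to0}T_x(\beta+\ddb v_r)\geq-C\epsilon$. Fatou's lemma now gives
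\[
\int_Y\beta\wedge T=\liminf_{r\to0}\int_Y(\beta+\ddb v_r)\wedge T\geq-C\epsilon.
\]
Letting $\epsilon\to0$ contradicts~\eqref{eq:negative}.
\end{proof}

\section{Consequences}

\subsection{The admissible cone}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
Take $\omega$ K\"ahler. The cone $\mathcal K$ is open and convex, contains the K\"ahler classes, and lies in $\mathcal P$. Let $\alpha\in\overline{\mathcal K}\cap\mathcal P$. Then $\alpha+t[\omega]\in\mathcal K\subset\mathcal P$ for all $t>0$, so $\alpha\in\mathcal K$ by Theorem~\ref{thm:mixed}. Hence $\mathcal K$ is a connected component of $\mathcal P$.

If $M$ is projective, choose $\omega$ in a very ample class, and let $\alpha\in\mathcal P$. Cutting $V$ by general hyperplanes gives $\int_V\alpha^j\wedge\omega^{p-m-j}\wedge\Omega>0$ for $1\leq j\leq p-m$. The same holds for $j=0$, since $\omega$ is admissible. The binomial formula gives condition~(1) of Theorem~\ref{thm:mixed}.
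\end{proof}

\subsection{Forms of positive square}

\begin{proof}[Proof of Corollary~\ref{cor:big}]
On forms $\beta$ with $\partial\bar\partial(\beta\wedge\Omega)=0$, define $q(\beta,\beta')=\int_M\beta\wedge\beta'\wedge\Omega$. If $q(\beta,\gamma)=0$, the linear equation $\beta_v\wedge\gamma\wedge\Omega=0$ has a solution~\cite{Gau}. The pointwise signature then gives the Hodge index inequality $q(\beta,\beta)\leq0$.

Fix $\delta>0$ such that $\beta=\chi-\delta\gamma$ has $q(\beta,\beta)>0$ and $q(\beta,\gamma)>0$. Choose smooth forms $\theta_E$ representing the classes $E\in H^{1,1}_{\mathrm{BC}}(M,\R)$, depending linearly on $E$. Let $\mathcal N$ be the closed convex cone generated by the classes of prime divisors. Since $\gamma\wedge\Omega>0$, the duality between Bott--Chern and Aeppli cohomology gives $\|E\|\leq Cq(\theta_E,\gamma)$ on $\mathcal N$. So the set
\[
\{E\in\mathcal N:q(\beta-\theta_E,\gamma)\geq0\}
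\]
is compact. Let $E$ maximize $q(\beta-\theta_E,\beta-\theta_E)$ on it. The maximum is positive, so $q(\beta-\theta_E,\gamma)>0$ by the Hodge index inequality. We may therefore add to $E$ a small positive multiple of any prime divisor $D$. Maximality gives $\int_D(\beta-\theta_E)\wedge\Omega\geq0$.

The form $\chi-\theta_E=\beta-\theta_E+\delta\gamma$ has positive square and positive product with $\gamma$. Choose an effective $\R$-divisor $N$ whose class is so close to $E$ that $\chi-\theta_N$ has these two properties and $\delta\gamma+\theta_E-\theta_N>0$. Then $\int_D(\chi-\theta_N)\wedge\Omega>0$ for all $D$. By Theorem~\ref{thm:two}, $\chi-\theta_N$ has an admissible representative $A$. The Lelong--Poincar\'e formula completes the proof.
\end{proof}

\end{document}
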